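\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbf R}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Ex}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bX}{\overline X}
\newcommand{\bV}{\overline V}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}

\title{Uniform-in-time propagation of chaos for the Vlasov--Poisson system\\ in the dispersive regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ particles in $\R^3$ interacting through the Coulomb or the gravitational force, cut off at a time-independent distance $r=N^{-\delta}$ with $\frac15<\delta<\frac13$. We prove that the mean-field limit to the Vlasov--Poisson system holds uniformly in time around every solution with $C^1_c$ data whose density decays like $t^{-3}$, and in particular for small data of either sign. With high probability, every particle stays within $C(Nr)^{-1/2}$ of its Vlasov characteristic in velocity, and within $C(Nr)^{-1/2}t$ in position, for all $t\ge0$. A matching lower bound shows that this is the exact order of the largest velocity error. The proof combines a Gr\"onwall argument whose random coefficient is integrable in time with a stability estimate for few-body systems that holds on arbitrarily long time intervals.
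\end{abstract}

\section{Introduction}

\subsection{Overview}

The Vlasov--Poisson system is the basic kinetic model for collisionless plasmas and stellar systems. It is meant to describe a large number of particles obeying Newton's equations, and justifying this description is a classical problem of mathematical physics \cite{Jabin}. Two difficulties arise.

The first is the singularity of the force. In three dimensions the derivation without a short-distance cutoff is open \cite{NN}, and much work has gone into making the cutoff small \cite{LP,Grass,FP}.

The second is the time scale. The known error bounds grow at least exponentially in time, so they reach times that are at most logarithmic in $N$. By contrast, the best understood feature of the limit equation is its behavior as $t\to\infty$: small solutions disperse \cite{BD} and scatter after a logarithmic correction \cite{CK,IPWW}. The existing derivations do not show that the particle system shares this behavior.

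This paper resolves the second difficulty in the dispersive regime, for cutoffs down to almost the initial interparticle distance $N^{-1/3}$. Our starting point comes from a different subject. In their analysis of Consensus-Based Optimization (CBO), Gerber, Hoffmann, Kim and Vaes \cite{GHKV} obtain a uniform-in-time mean-field limit for a system that is not contractive. They treat the interaction as a perturbation of a linear dynamics. The Lipschitz constant of the perturbation is controlled by the spread of the ensemble, and a concentration inequality shows that this constant is integrable in time with high probability. We use the same mechanism, with dispersion in place of consensus.

\subsection{Mathematical setting}

Fix $\gamma\in\R\setminus\{0\}$, positive for a plasma and negative for gravity. For $R>0$ let
\[
K(x)=\gamma\frac{x}{|x|^3},\qquad K_R(x)=\gamma\frac{x}{\max\{|x|,R\}^3}.
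\]
With $r=N^{-\delta}$, the particle system is that of \cite{LP,FP}:
\begin{equation}\label{eq:ips}
\dot X_i=V_i,\qquad \dot V_i=\frac1N\sum_{j\ne i}K_r(X_i-X_j),\qquad i=1,\dots,N.
\end{equation}
The initial states $(X_i(0),V_i(0))$ are i.i.d.\ with density $f_0$. The limit equation, which has no cutoff, is
\begin{equation}\label{eq:vp}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=K*\rho,\qquad \rho=\int f\dd v,\qquad f(0)=f_0.
\end{equation}
We couple \eqref{eq:ips} to the characteristics with the same initial states,
\begin{equation}\label{eq:mf}
\dot\bX_i=\bV_i,\qquad \dot\bV_i=E(t,\bX_i),\qquad (\bX_i,\bV_i)(0)=(X_i,V_i)(0).
\end{equation}
These are i.i.d., with law $f(t)$ at time $t$. We make two assumptions.

\begin{assumption}\label{as:data}
The probability density $f_0$ belongs to $C_c^1(\R^6)$.
\end{assumption}

Under Assumption~\ref{as:data}, \eqref{eq:vp} has a unique global classical solution, and $\nabla E$ is bounded on bounded time intervals \cite{Pf,Rein}.

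\begin{assumption}\label{as:decay}
There is $L<\infty$ such that $\|\rho(t)\|_\infty\le L(1+t)^{-3}$ for all $t\ge0$.
\end{assumption}

This is the decay rate of free transport. The small-data theorem of Bardos and Degond \cite{BD}, applied to $|\gamma|f$, gives the following: for each $f_0$ as in Assumption~\ref{as:data} there is $\gamma_0>0$ such that Assumption~\ref{as:decay} holds whenever $|\gamma|\le\gamma_0$. Our proofs use no smallness. They therefore also apply to the large spherically symmetric plasmas for which this decay is established in \cite{Horst,Pank}.

\subsection{Propagation of chaos}

For Lipschitz forces, the mean-field limit on bounded time intervals goes back to Braun and Hepp \cite{BH} and Dobrushin \cite{Dob}. Hauray and Jabin \cite{HJ} treated singularities weaker than Coulomb's, and Duerinckx and Serfaty \cite{Ser} treated the Coulomb force for monokinetic data. Recent progress covers the planar Coulomb problem \cite{DJ} and singular systems with noise \cite{NN,FW}.

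The works closest to ours concern \eqref{eq:ips} itself. Lazarovici and Pickl \cite{LP}, building on \cite{BP}, proved the limit for $\delta<\frac13$. Their theorem on $[0,T]$ requires $\log N\gtrsim T^2$. By sorting close encounters according to their relative velocity, Grass \cite{Grass} reached $\delta<\frac7{18}$, and Feistl-Held and Pickl \cite{FP} reached $\delta<\frac5{12}$, both for fixed $T$. Table~\ref{tab:lit} compares these results with ours.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
 & Solutions & Cutoff & Times & Largest velocity error\\\hline
\cite{LP} & general & $\delta<\frac13$ & $t\lesssim\sqrt{\log N}$ at best & at most $N^{-\delta}$\\\hline
\cite{FP} & general & $\delta<\frac5{12}$ & bounded & at most $N^{-1/6}$\\\hline
This work & dispersive & $\frac15<\delta<\frac13$ & all $t\ge0$ & of exact order $N^{-(1-\delta)/2}$
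\end{tabular}
\caption{Mean-field limits for \eqref{eq:ips}. In \cite{LP} the error is measured against the characteristics of the regularized equation.}
\label{tab:lit}
\end{table}

Less is known about long times. For smooth forces, Caglioti and Rousset \cite{CR} reached times polynomial in $N$ near stable stationary states. Near unstable ones, the approximation can break down at times of order $\log N$ \cite{HKN}. Decay of the limiting solution has been used to obtain global estimates for first-order diffusions \cite{RS} and for weakly interacting bosons \cite{DL}. The Cucker--Smale model, where alignment supplies the decay, is treated in \cite{GV}. We know of no earlier uniform-in-time result for \eqref{eq:ips}.

To see how the idea of \cite{GHKV} enters, take first $\gamma=0$. A perturbation of a velocity is then conserved, while the resulting position error grows linearly. The dynamics is neutral, as is the mean of the ensemble in CBO. For $\gamma\neq0$, the position error $\xi$ formally satisfies $|\ddot\xi|\le\Lambda(t)|\xi|$, where $\Lambda$ is the Lipschitz constant of the force. Hence $\dot\xi$ stays under control if $\int_0^\infty t\Lambda(t)\dd t<\infty$. Up to a logarithm, $\Lambda$ is proportional to the density, so this condition is what Assumption~\ref{as:decay} suggests.

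This argument is not sufficient. The position error eventually exceeds the cutoff, and from then on the characteristics no longer tell us how close two particles come. Moreover, late encounters are slow and, if $\gamma<0$, nothing prevents particles from staying bound to each other. We handle these encounters by conservation of energy within small clusters.

\subsection{Our contributions}

We prove uniform-in-time propagation of chaos for \eqref{eq:ips}, for both signs of the interaction, and determine the order of the largest error exactly. As a consequence, the limits $N\to\infty$ and $t\to\infty$ commute for the velocity distribution. We do not remove the cutoff, and our range of $\delta$ is smaller than the one known for bounded times.

Besides the strategy of \cite{GHKV}, we borrow two tools. The anisotropic Gr\"onwall functional is adapted from \cite{LP}, and the bound on the impulse of a fast encounter is used in \cite{Grass,FP}. The treatment of the times at which the position error exceeds the cutoff is new, as is the lower bound.

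\paragraph{Plan of the paper.} Section~\ref{sec:main} states the results and lists the ingredients of their proofs, which are given in Section~\ref{sec:proofs}. Section~\ref{sec:concl} discusses open questions, and Section~\ref{sec:aux} proves the auxiliary results. The appendices recall two concentration bounds and collect the scales used.

\subsection{Notation}
\begin{itemize}
\item We write $\jb t=1+t$, $z_{ij}=\bX_i-\bX_j$ and $u=(Nr)^{-1/2}=N^{-(1-\delta)/2}$.
\item The errors are $\cV(t)=\max_i|V_i(t)-\bV_i(t)|$ and $\cX(t)=\max_i|X_i(t)-\bX_i(t)|$. Thus $\cX(t)\le\int_0^t\cV$.
\item Constants $C,c>0$ never depend on $N$ or on time. They may depend on $f_0,\gamma,L,\delta$ and on the exponents $A,p$ below. In the proofs, $N$ is assumed to be sufficiently large.
\item An event holds \emph{with overwhelming probability} if, for every $A>0$, its complement has probability at most $CN^{-A}$.
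\item We set $G_R(x)=\max\{|x|,R\}^{-3}$. Then
\begin{equation}\label{eq:kernel}
|K_R(x)|\le|\gamma|\max\{|x|,R\}^{-2},\qquad |K_R(x+h)-K_R(x)|\le C|h|G_R(x)\quad\text{if }|h|\le R/2.
\end{equation}
For $R\ge r$, the difference $K_r-K_R$ vanishes where $|x|\ge R$, and $|K_r-K_R|\le|K_r|$.
\item We have $K_r=-\nabla U_r$, where $U_r(x)=\gamma/|x|$ for $|x|\ge r$ and $U_r(x)=\gamma(3r^2-|x|^2)/(2r^3)$ otherwise. In particular $|U_r|/N\le\frac32|\gamma|u^2$.
\end{itemize}

\section{Main results}\label{sec:main}

Assumptions~\ref{as:data} and~\ref{as:decay} are in force from now on, and $\delta\in(\frac15,\frac13)$ is fixed.

\subsection{Uniform-in-time propagation of chaos}

\begin{theorem}\label{thm:main}
For every $A>0$ there is $C$ such that, for all $N\ge2$,
\[
\Prob\left[\sup_{t\ge0}\ \max_{1\le i\le N}\left(|V_i(t)-\bV_i(t)|+\frac{|X_i(t)-\bX_i(t)|}{1+t}\right)>\frac{C}{\sqrt{Nr}}\right]\le CN^{-A}.
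\]
\end{theorem}

\begin{remark}
The cloud has diameter of order $1+t$, so the position error is measured relative to its size. Without this normalization, the position error still tends to zero on the polynomial time scale $t\ll\sqrt{Nr}$. The condition $\delta<\frac13$ says that $u$ is much smaller than $N^{-1/3}$, the typical spacing of $N$ velocities. The condition $\delta>\frac15$ says that the bias $r^2$ due to the cutoff is much smaller than $u$.
\end{remark}

\subsection{Optimality of the rate}

The rate $u$ is attained, and it is attained only after a long time.

\begin{theorem}\label{thm:lower}
There are $c,\eta>0$ such that the following statements hold.
\begin{enumerate}
\item[(a)] With overwhelming probability, $\sup_{t\le N^\eta}\cV(t)\le N^{-\eta}u$.
\item[(b)] With probability tending to one as $N\to\infty$, $\sup_{t\le2\sqrt{Nr^3}}\cV(t)\ge cu$.
\end{enumerate}
\end{theorem}

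\subsection{Convergence of the marginals and of the empirical measure}

Let $S_t(x,v)=(x/\jb t,v)$, and let $\widehat f_t$ be the image of $f(t)$ under $S_t$. Denote by $\widehat F^{N,k}_t$ the joint law of the first $k$ points $S_t(X_i(t),V_i(t))$, and by $\widehat\mu^N_t$ the empirical measure of all $N$ of them. We write $\mathcal W_1$ for the Wasserstein distance.

\begin{corollary}\label{cor}
There is $C$ such that, for all $1\le k\le N$,
\[
\sup_{t\ge0}\mathcal W_1\bigl(\widehat F^{N,k}_t,\widehat f_t^{\otimes k}\bigr)\le\frac{Ck}{\sqrt{Nr}},\qquad
\Ex\sup_{t\ge0}\mathcal W_1\bigl(\widehat\mu^N_t,\widehat f_t\bigr)\le CN^{-1/6}.
\]
\end{corollary}

The characteristics have limiting velocities $\bV_i^\infty$ (Lemma~\ref{lem:flow}). Hence the empirical velocity distribution converges in probability to the law of $\bV_1^\infty$ as $N\to\infty$ and $t\to\infty$, whatever the relation between $N$ and $t$.

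\subsection{Comments on the proof strategy}\label{sec:strategy}

We run a continuity argument with a threshold $\Delta$ slightly larger than $u$, and we split the force at a distance $R(t)$ that always exceeds the position error. Set
\[
\theta=\frac{1-3\delta}2,\qquad \eps=\frac{\min\{\theta,5\delta-1\}}{20},\qquad \Delta=N^\eps u,\qquad R(t)=\max\{r,8\Delta\jb t\}.
\]
Define $T_*$ by $8\Delta\jb{T_*}=r$, and let $T_1=N^{2\eps}$. Since $\eps<\frac1{100}$, we have
\begin{equation}\label{eq:scales}
\frac ur=Nu^3=N^{-\theta}\le N^{-20\eps},\qquad r^2\le N^{-10\eps}u,\qquad r^{1/4}\le N^{-5\eps},\qquad \jb{T_*}\ge\tfrac18N^{19\eps}.
\end{equation}
In particular $T_1\le T_*$. We abbreviate $R=R(t)$. Integrating separately before and after $T_*$ gives
\begin{equation}\label{eq:ints}
\int_0^\infty\frac{\mathrm dt}{NR^2}\le\frac1{Nr\Delta}=N^{-\eps}u,\qquad
\int_0^\infty\frac{\jb t\dd t}{NR^3}\le\frac1{Nr\Delta^2}=N^{-2\eps}.
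\end{equation}
We call $K_R$ the far field and $K_r-K_R$ the near field. The near field vanishes for $t\le T_*$. The proof has four ingredients, and the random quantities in them depend only on the i.i.d.\ characteristics.

\begin{itemize}
\item \textbf{Integrability of the Lipschitz coefficient.} Let $\Lambda(t)=\max_i\frac1N\sum_{j\ne i}G_R(z_{ij}(t))$. With overwhelming probability there is a function $\lambda\ge0$ such that
\begin{equation}\label{eq:Lambda}
\Lambda(t)\le C\jb t^{-3}\log N+\lambda(t)\quad\text{for all }t\ge0,\qquad\int_0^\infty\jb t\lambda(t)\dd t\le N^{-3\eps/2}.
\end{equation}
This is Lemma~\ref{lem:Lambda}. It plays the role of the concentration inequality for the spread in \cite{GHKV}.

\item \textbf{Monte Carlo estimate for the far field.} Let $\Phi_i(t)=\frac1N\sum_{j\ne i}K_R(z_{ij})-(K_R*\rho(t))(\bX_i)$. By Lemma~\ref{lem:MC}, with overwhelming probability, for all $i$,
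\begin{equation}\label{eq:Phi}
\sup_{t\le T_1}\left|\int_0^t\Phi_i\dd s\right|\le N^{-\eps/2}u,\qquad\int_{T_1}^\infty|\Phi_i|\dd t\le N^{-\eps/2}u.
\end{equation}

\item \textbf{Fast encounters are weak and slow encounters are rare.} For $i\neq j$ let
\[
s_{ij}=\inf\{t\ge T_*:|z_{ij}(t)|\le10\Delta\jb t\},\qquad w_{ij}=|\dot z_{ij}(s_{ij})|\quad\text{if }s_{ij}<\infty.
\]
A pair with $s_{ij}<\infty$ is \emph{fast} if $w_{ij}>20\Delta$ and \emph{slow} otherwise. By Lemma~\ref{lem:enc}, there is $M=M(A,\delta)$ such that, with probability at least $1-CN^{-A}$,
\begin{equation}\label{eq:fast}
\max_i\sum_{j:\,\{i,j\}\text{ fast}}\frac{u^2}{w_{ij}}\le N^{-\eps/2}u,
\end{equation}
and every connected component of the graph of slow pairs has at most $M$ vertices.

\item \textbf{Stability of few-body systems.} At most $M$ particles, interacting as in \eqref{eq:ips} and receiving external impulses at most $u$, change their velocities by at most $Cu$. This holds for any initial state and on any time interval (Lemma~\ref{lem:few}).
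\end{itemize}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Small values of $N$ are covered by enlarging $C$. We work on the event $\Omega_N$ on which \eqref{eq:Lambda}, \eqref{eq:Phi}, \eqref{eq:fast} and the bound $M$ on the components hold. Its complement has probability at most $CN^{-A}$. Let
\[
\tau=\sup\{t\ge0:\cV\le\Delta\text{ on }[0,t]\}\in(0,\infty].
\]
For $t\le\tau$ we have $\cX(t)\le\Delta t\le R/8$. Subtracting \eqref{eq:mf} from \eqref{eq:ips} gives
\begin{equation}\label{eq:split}
\dot V_i-\dot\bV_i=\Phi_i+\cA^1_i+\cA^2_i+\cA^3_i,
\end{equation}
where
\begin{gather*}
\cA_i^1=\frac1N\sum_{j\ne i}\bigl(K_R(X_i-X_j)-K_R(z_{ij})\bigr),\qquad
\cA_i^2=\bigl((K_R-K)*\rho(t)\bigr)(\bX_i),\\
\cA_i^3=\frac1N\sum_{j\ne i}(K_r-K_R)(X_i-X_j).
\end{gather*}

\paragraph{Bounding $\cA^1_i$.} By \eqref{eq:kernel}, we have $|\cA_i^1|\le C\Lambda\cX$ for $t\le\tau$. If $\tau>T_*$, then \eqref{eq:Lambda} and \eqref{eq:scales} give
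\begin{equation}\label{eq:A1}
\int_{T_*}^\tau|\cA_i^1|\dd t\le C\Delta\left(\frac{\log N}{\jb{T_*}}+N^{-3\eps/2}\right)\le CN^{-\eps/2}u.
\end{equation}

\paragraph{Bounding $\cA^2_i$.} The kernel $K_R-K$ is odd, is supported in $\{|x|\le R\}$, and is bounded by $|\gamma||x|^{-2}$. Therefore $|\cA_i^2|\le C\min\{R^2\|\nabla\rho\|_\infty,R\|\rho\|_\infty\}$. We use the first bound before $T_*$, together with Lemma~\ref{lem:flow}(a), and the second after $T_*$:
\begin{equation}\label{eq:A2}
\int_0^\infty|\cA_i^2|\dd t\le Cr^2+\frac{C\Delta}{\jb{T_*}}\le CN^{-\eps/2}u.
\end{equation}

\paragraph{The error before $T_*$.} For $t\le\min\{T_*,\tau\}$ we have $\cA^3_i=0$. Put $\beta=\sqrt{\log N}$. Integrating \eqref{eq:split} and using \eqref{eq:Lambda}, \eqref{eq:Phi} and \eqref{eq:A2}, we obtain
\[
\cV(t)\le I(t):=CN^{-\eps/2}u+C\int_0^t\bigl(\beta^2\jb s^{-3}+\lambda(s)\bigr)\cX(s)\dd s.
\]
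Let $Y(t)=\int_0^tI$. Since $I$ is nondecreasing, $\cX\le Y\le tI$. The function $\Psi=I+\beta\jb t^{-3/2}Y$ then satisfies, almost everywhere,
\[
\dot\Psi\le C\beta^2\jb t^{-3}Y+Ct\lambda I+\beta\jb t^{-3/2}I\le C\bigl(\beta\jb t^{-3/2}+\jb t\lambda\bigr)\Psi.
\]
The coefficient on the right has integral at most $C(\beta+1)$ over $[0,\infty)$. By Gr\"onwall's inequality,
\begin{equation}\label{eq:early}
\cV(t)\le Ce^{C\sqrt{\log N}}N^{-\eps/2}u\le N^{-\eps/4}u\qquad\text{for }t\le\min\{T_*,\tau\}.
\end{equation}
In particular $\tau>T_*$.

\paragraph{Bounding $\cA^3_i$.} Let $t\in[T_*,\tau]$. If $t<s_{ij}$, then $|X_i-X_j|>10\Delta\jb t-2\Delta t\ge R$, so the $j$-th term of $\cA_i^3$ vanishes. If $\{i,j\}$ is fast and $t\ge s_{ij}$, then Lemma~\ref{lem:enc}(a) gives
\[
|V_i(t)-V_j(t)-\dot z_{ij}(s_{ij})|\le2\Delta+\frac{\Delta+w_{ij}}{100}\le\frac{w_{ij}}2.
\]
By Lemma~\ref{lem:cross}, the norm of the $j$-th term therefore has integral at most $8|\gamma|u^2/w_{ij}$ over $[T_*,\tau]$. By \eqref{eq:fast}, all fast pairs together contribute at most $CN^{-\eps/2}u$.

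We have thus reduced the dynamics to the slow pairs, in the following sense. Let $[a,b]\subset[T_*,\tau]$ be a bounded interval. Let $\cS\ni i$ be a set of indices containing every $j$ for which $\{i,j\}$ is slow and $s_{ij}<b$. Then on $[a,b]$,
\begin{equation}\label{eq:reduced}
\dot V_i-\dot\bV_i=\frac1N\sum_{j\in\cS}K_r(X_i-X_j)+g_i,\qquad\int_a^b|g_i|\dd t\le C|\cS|N^{-\eps/2}u.
\end{equation}
Indeed, by \eqref{eq:split},
\[
g_i=\Phi_i+\cA_i^1+\cA_i^2-\frac1N\sum_{j\in\cS}K_R(X_i-X_j)+\frac1N\sum_{j\notin\cS}(K_r-K_R)(X_i-X_j).
\]
The first three terms are bounded by \eqref{eq:Phi}, \eqref{eq:A1} and \eqref{eq:A2}. The fourth is bounded by \eqref{eq:kernel} and \eqref{eq:ints}. Only fast pairs contribute to the last.

\paragraph{The error after $T_*$.} Fix $i$ and a finite time $t\in(T_*,\tau]$. The component of $i$ in the graph of slow pairs has at most $M$ vertices. The times $s_{jk}$ of its edges therefore cut $[T_*,t]$ into at most $M^2$ intervals.

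Let $[a,b]$ be one of these intervals. Let $\cS$ be the component of $i$ in the graph of those slow pairs for which $s_{jk}\le a$. None of the cutting times lies in $(a,b)$, so \eqref{eq:reduced} holds for every $j\in\cS$ with this same set $\cS$. Consequently the functions $x_j=X_j-\bX_i$, $j\in\cS$, solve
\[
\ddot x_j=\frac1N\sum_{k\in\cS}K_r(x_j-x_k)+g_j+E(s,\bX_j)-E(s,\bX_i),\qquad s\in[a,b].
\]
Following a path from $i$ to $j$ and using Lemma~\ref{lem:enc}(a), we find $|z_{ij}(s)|\le21M\Delta\jb s$ for $s\ge a$. By Lemma~\ref{lem:flow}(a), the total external impulse on each $x_j$ is thus at most
\[
CMN^{-\eps/2}u+CM\Delta\int_{T_*}^\infty\jb s^{-3/2}\dd s\le CMN^{-\eps/2}u+CM\Delta\jb{T_*}^{-1/2}\le u.
\]
Lemma~\ref{lem:few} now shows that $\dot x_i=V_i-\bV_i$ changes by at most $C_Mu$ on $[a,b]$.

\paragraph{Conclusion.} Summing over the intervals and using \eqref{eq:early}, we get $\cV(t)\le(1+M^2C_M)u$ for all finite $t\le\tau$. This is less than $\Delta$ for large $N$, so $\tau=\infty$ by continuity. The bound on the positions follows by integration. \qed

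\subsection{Proof of Theorem~\ref{thm:lower}}

Part (a) follows from \eqref{eq:early} with $\eta=\eps/4$. For part (b), let $T=r/u=\sqrt{Nr^3}=N^\theta$, which exceeds $T_*$. Call a pair $\{i,j\}$ \emph{resonant} if
\[
r/2\le|z_{ij}(T)|\le r,\qquad|\dot z_{ij}(T)|\le u.
\]

\paragraph{Existence of an isolated resonant pair.} Given particle $i$, these conditions place $(\bX_j,\bV_j)(T)$ in a set $Q_i$ whose volume is a constant multiple of $r^3u^3$. Since $\|f(T)\|_\infty=\|f_0\|_\infty$, their conditional probability is at most $Cr^3u^3$.

For a lower bound, choose a ball $B\subset\R^6$ such that $f_0\ge c$ on the concentric ball of twice the radius. By \eqref{eq:back}, the characteristic through any point of $Q_i$ starts within $C(r+\jb Tu)\le Cr$ of particle $i$. If particle $i$ starts in $B$, it follows that $f(T)\ge c$ on $Q_i$. Hence a given pair is resonant with probability comparable to $r^3u^3$.

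Let $Z$ be the number of resonant pairs. Then $\Ex Z$ is comparable to $N^2r^3u^3=N^\theta$. Disjoint pairs are independent, so
\[
\operatorname{Var}Z\le\Ex Z+CN^3(r^3u^3)^2=o\bigl((\Ex Z)^2\bigr).
\]
Thus $Z\ge\frac12\Ex Z$ with probability tending to one.

Now count the resonant pairs for which some third particle has its limiting velocity within $21\Delta$ of that of a member of the pair. By Lemma~\ref{lem:flow}(c), their expected number is at most $CN\Delta^3\,\Ex Z=o(\Ex Z)$. By Markov's inequality and Lemma~\ref{lem:enc}(a), with probability tending to one there is therefore a resonant pair $\{i,j\}$ such that $i$ forms no slow pair with any $k\neq j$.

\paragraph{Conclusion.} Suppose that such a pair exists and that $\Omega_N$ holds, with $A=1$. Then $\tau=\infty$, and \eqref{eq:reduced} applies on $J=[T,\frac{21}{20}T]$ with $\cS=\{i,j\}$. Assume that $\cV\le c_0u$ on $[0,2T]$, where $c_0=\min\{\frac1{30},\frac{|\gamma|}{300}\}$.

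By \eqref{eq:forw}, $|\dot z_{ij}|\le2u$ on $J$, so $|z_{ij}(t)-z_{ij}(T)|\le r/10$ there. Also $2\cX\le r/10$ on $J$. With $n=z_{ij}(T)/|z_{ij}(T)|$, it follows that on $J$
\[
(X_i-X_j)\cdot n\ge\tfrac3{10}r,\qquad|X_i-X_j|\le\tfrac65r.
\]
Hence $K_r(X_i-X_j)\cdot n$ has a constant sign and modulus at least $|\gamma|/(6r^2)$. Integrating \eqref{eq:reduced} over $J$ and using $T/(Nr^2)=u$, we obtain
\[
2c_0u\ge\frac{|\gamma|}{120}u-CN^{-\eps/2}u.
\]
This is false for large $N$, which proves (b) with $c=c_0$. \qed

\subsection{Proof of Corollary~\ref{cor}}

The energy $\frac12\sum_i|V_i|^2+\frac1N\sum_{i<j}U_r(X_i-X_j)$ is conserved, and its potential part is bounded by $CN/r$. Hence $\cV(t)\le CN$ for all $t$, almost surely. Theorem~\ref{thm:main} with $A=2$ then gives
\[
\Ex\sup_{t\ge0}\bigl(\cV(t)+\cX(t)/\jb t\bigr)\le Cu.
\]
The first estimate follows from the coupling \eqref{eq:mf}.

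For the second, \eqref{eq:forw} with $s=0$ shows that the characteristic flow composed with $S_t$ is Lipschitz, uniformly in $t$. Therefore
\[
\mathcal W_1(\widehat\mu^N_t,\widehat f_t)\le\cV(t)+\cX(t)/\jb t+C\,\mathcal W_1(\widehat\mu_0^N,f_0).
\]
For a compactly supported law on $\R^6$, the last term has expectation at most $CN^{-1/6}$ \cite{FG}. Since $u\le N^{-1/6}$, the proof is complete. \qed

\section{Conclusion and perspectives}\label{sec:concl}

Around dispersive solutions, the Vlasov--Poisson system predicts the velocity of every particle of \eqref{eq:ips} for all time. Collective errors stop accumulating because the Lipschitz coefficient is integrable, as in \cite{GHKV}. The largest error is instead produced by slow encounters of a few particles, on the time scale $\sqrt{Nr^3}$.

Several questions remain open. For $\delta\ge\frac13$, the quantity $Nu^3$ is no longer small, and our bound on the size of the clusters fails. Reaching the cutoff of \cite{FP} uniformly in time would therefore require a further idea. We also expect a typical particle to have a smaller error than the worst one, close to $N^{-1/2}+r^2$, but we have not proved this. Finally, our argument says nothing about solutions that do not disperse, such as gravitational steady states.

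\section{Proof of auxiliary results}\label{sec:aux}

\subsection{Decay estimates: mean-field flow}

The estimates in this subsection are of a standard type; compare \cite{BD,Rein}. We prove them in order to show that Assumption~\ref{as:decay} is all we need.

\begin{lemma}\label{lem:flow}
There are $C<\infty$ and $t_0\in(0,1]$ such that the following statements hold.
\begin{enumerate}
\item[(a)] We have $\|E(t)\|_\infty+\|\nabla\rho(t)\|_\infty\le C\jb t^{-2}$ and $\|\nabla E(t)\|_\infty\le C\jb t^{-5/2}$. On the support of $f(t)$, we have $|v|\le C$ and $|x-tv|\le C\log(2+t)$.
\item[(b)] If $z$ is the difference between the positions of any two characteristics, then
\begin{align}
|\dot z(t)-\dot z(s)|&\le C\jb s^{-1/2}\bigl(|z(s)|/\jb s+|\dot z(s)|\bigr)&&\text{for }t\ge s,\label{eq:forw}\\
|z(t)|+|\dot z(t)|&\le C\bigl(|z(s)|+\jb s|\dot z(s)|\bigr)&&\text{for }t\le s.\label{eq:back}
\end{align}
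\item[(c)] The limit $\bV_i^\infty=\lim_{t\to\infty}\bV_i(t)$ exists, and $\Prob[|\bV_i^\infty-v|\le a]\le Ca^3$ for all $v\in\R^3$ and $a>0$.
\item[(d)] If $0<t-s\le t_0$, then $(\bX_i(s),\bX_i(t))$ has a density bounded by $C(t-s)^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the classical potential estimates \cite[Lemma P1]{Rein}: $\|E\|_\infty\le C\|\rho\|_1^{1/3}\|\rho\|_\infty^{2/3}$ and, for $0<a\le b$,
\begin{equation}\label{eq:pot}
\|\nabla E\|_\infty\le C\bigl(b^{-3}\|\rho\|_1+a\|\nabla\rho\|_\infty+(1+\log(b/a))\|\rho\|_\infty\bigr).
\end{equation}
The first gives $\|E(t)\|_\infty\le C\jb t^{-2}$. Along characteristics we have $\dot v=E$ and $\frac{\mathrm d}{\mathrm dt}(x-tv)=-tE$, and the bounds on the support follow. In particular, for each $x$, the set of $v$ with $(x,v)\in\operatorname{supp}f(t)$ has volume at most $C\jb t^{-3}\log^3(2+t)\le C\jb t^{-2}$.

Let $q(t)=\int_0^t\jb s\|\nabla E(s)\|_\infty\dd s$. For $t\le s$,
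\[
z(t)=z(s)-(s-t)\dot z(s)+\int_t^s(\sigma-t)\ddot z(\sigma)\dd\sigma,\qquad|\ddot z|\le\|\nabla E\|_\infty|z|.
\]
Gr\"onwall's inequality gives $|z(t)|\le e^{q(s)}(|z(s)|+s|\dot z(s)|)$. Integrating $\ddot z$, we deduce \eqref{eq:back} with the constant $2e^{2q(s)}$. Taking $\dot z(s)=0$ and using that $f$ is constant along characteristics, we find $\|\nabla_xf(s)\|_\infty\le Ce^{2q(s)}$. Hence $\|\nabla\rho(t)\|_\infty\le Ce^{2q(t)}\jb t^{-2}$. Now \eqref{eq:pot} with $b=\jb t$ and $a=\jb t^{-1}e^{-2q(t)}$ yields
\[
\dot q=\jb t\|\nabla E(t)\|_\infty\le C\jb t^{-2}\bigl(1+\log\jb t+q\bigr).
\]
Thus $q$ is bounded. This proves (a) and \eqref{eq:back}.

For $t\ge s$, let $m(t)=|z(s)|/\jb s+\sup_{[s,t]}|\dot z|$. Then $|z(t)|\le\jb tm(t)$, and so $|\ddot z(t)|\le C\jb t^{-3/2}m(t)$. Gr\"onwall's inequality gives $m(t)\le Cm(s)$, and integrating $\ddot z$ proves \eqref{eq:forw}.

For (c), the limit exists because $\|E(t)\|_\infty$ is integrable. It is also the limit of $\bX_i(t)/\jb t$, whose density is bounded by $L$.

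For (d), suppose that $z(s)=0$. Since $|\ddot z|\le C|z|$, we have $|z(t)|\ge\frac12(t-s)|\dot z(s)|$ for $t-s\le t_0$, provided that $t_0$ is small. So, for a fixed position at time $s$, the map from the velocity at time $s$ to the position at time $t$ is injective, and its inverse is Lipschitz with constant $2/(t-s)$. The joint density is therefore at most $8\|f_0\|_\infty(t-s)^{-3}$.
\end{proof}

\subsection{Stability estimate for few-body systems}

\begin{lemma}[Impulse of a fast crossing]\label{lem:cross}
Let $w\in\R^3\setminus\{0\}$, and let $y$ be a $C^1$ curve with $|\dot y-w|\le|w|/2$ on an interval $J$. Then
\[
\frac1N\int_J|K_r(y(t))|\dd t\le\frac{8|\gamma|u^2}{|w|}.
\]
\end{lemma}

\begin{proof}
The function $\sigma=y\cdot w/|w|$ increases at rate at least $|w|/2$, and $|K_r(y)|\le|\gamma|\max\{|\sigma|,r\}^{-2}$. Change variables and use $\int_\R\max\{|\sigma|,r\}^{-2}\dd\sigma=4/r$.
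\end{proof}

Conservation of energy controls the velocities of a group of particles only if these velocities are initially close. Lemma~\ref{lem:cross} applies only if they are far apart. We combine the two by finding a gap in the scales, in the spirit of the cluster decompositions of many-body scattering theory \cite{Graf}.

\begin{lemma}[Few-body stability]\label{lem:few}
For each $M\ge1$ there is $C_M$, depending only on $M$ and $\gamma$, with the following property. Let $n\le M$, and suppose that on $[a,b]$
\[
\ddot x_j=\frac1N\sum_{k=1}^nK_r(x_j-x_k)+g_j,\qquad\int_a^b|g_j|\dd t\le u,\qquad j=1,\dots,n.
\]
Then $|\dot x_j(t)-\dot x_j(a)|\le C_Mu$ for all $j$ and all $t\in[a,b]$.
\end{lemma}

\begin{proof}
Let $B\ge1$, to be chosen below. For $m=0,\dots,M$, consider the graph that joins $j$ and $k$ when $|\dot x_j(a)-\dot x_k(a)|\le B^mu$. Its number of components is nonincreasing in $m$ and lies in $\{1,\dots,M\}$. Two consecutive graphs therefore have the same components, which we call groups. Thus there is $h\in[u,B^{M-1}u]$ such that initial velocities differ by at most $Mh$ within a group, and by more than $Bh$ between different groups.

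Let $b'\le b$ be maximal such that $|\dot x_j-\dot x_j(a)|\le Bh/4$ on $[a,b']$ for all $j$. If $j$ and $k$ lie in different groups, Lemma~\ref{lem:cross} applies to $x_j-x_k$ on $[a,b']$. It bounds their mutual impulse by $8|\gamma|u^2/(Bh)\le8|\gamma|u$. Let $\widetilde g_j$ be the sum of $g_j$ and the forces exerted on $j$ by the other groups. Then
\[
\int_a^{b'}|\widetilde g_j|\dd t\le(1+8|\gamma|M)u.
\]

Fix a group $\mathcal G$, and let $v_*$ be the initial velocity of one of its members. Since $K_r$ is odd,
\[
\frac{\mathrm d}{\mathrm dt}\Biggl(\frac12\sum_{j\in\mathcal G}|\dot x_j-v_*|^2+\frac1N\sum_{j<k\text{ in }\mathcal G}U_r(x_j-x_k)\Biggr)=\sum_{j\in\mathcal G}(\dot x_j-v_*)\cdot\widetilde g_j.
\]
Let $\omega$ be the maximum of $|\dot x_j(t)-v_*|$ over $j\in\mathcal G$ and $t\in[a,b']$. Integrating, we obtain
\[
\tfrac12\omega^2\le\tfrac12M^3h^2+\tfrac32|\gamma|M^2u^2+M(1+8|\gamma|M)u\,\omega.
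\]
As $u\le h$, this gives $\omega\le c_1h$, where $c_1=c_1(M,\gamma)$ does not depend on $B$. Hence $|\dot x_j-\dot x_j(a)|\le(c_1+M)h$ on $[a,b']$ for all $j$. With the choice $B=8(c_1+M)$, this bound equals $Bh/8$. Continuity forces $b'=b$, and the claim holds with $C_M=B^M$.
\end{proof}

\subsection{Concentration inequalities}

Throughout this subsection we condition on the $i$-th characteristic. The terms indexed by $j\ne i$ are then i.i.d., and Lemma~\ref{lem:bern} applies. All bounds are uniform in the conditioning, so they also hold unconditionally.

\subsubsection{The Lipschitz coefficient}

\begin{lemma}\label{lem:Lambda}
The estimate \eqref{eq:Lambda} holds with overwhelming probability.
\end{lemma}

\begin{proof}
We have $N^{-1}\le R/\jb t\le1$. Splitting the convolution at distance $\jb t$ gives
\[
\|G_R*\rho(t)\|_\infty\le C\jb t^{-3}\bigl(1+\log(\jb t/R)\bigr)\le C\jb t^{-3}\log N.
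\]
The first inequality in \eqref{eq:Lambda} therefore holds with
\[
\lambda(t)=\max_i\Biggl(\frac1N\sum_{j\ne i}G_R(z_{ij})-2(G_R*\rho(t))(\bX_i)\Biggr)_+.
\]
Since $G_R\le R^{-3}$, Lemma~\ref{lem:bern}(b) gives $\|\lambda(t)\|_{L^p}\le CN^{1/p}/(NR^3)$ for every $p\ge2$. By Minkowski's inequality and \eqref{eq:ints}, the $L^p$ norm of $\int_0^\infty\jb t\lambda\dd t$ is at most $CN^{1/p-2\eps}$. This integral thus exceeds $N^{-3\eps/2}$ with probability at most $CN^{1-p\eps/2}$, and $p$ is arbitrary.
\end{proof}

\subsubsection{Monte Carlo estimate for the far field}

\begin{lemma}\label{lem:MC}
With overwhelming probability, \eqref{eq:Phi} holds for all $i$.
\end{lemma}

\begin{proof}
The variable $K_R(z_{ij}(t))$ is bounded by $CR^{-2}$. Its conditional mean is $(K_R*\rho(t))(\bX_i)$, and its conditional second moment is at most $\|\rho(t)\|_\infty\|K_R\|_2^2\le C\jb t^{-3}R^{-1}$. Having $N-1$ summands instead of $N$ costs at most $C/(NR^2)$. By Lemma~\ref{lem:bern}(a),
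\[
\|\Phi_i(t)\|_{L^p}\le C\left(u\jb t^{-3/2}+\frac1{NR^2}\right).
\]
By \eqref{eq:ints} and $T_1=N^{2\eps}$, the $L^p$ norm of $\int_{T_1}^\infty|\Phi_i|\dd t$ is at most $CN^{-\eps}u$. Markov's inequality with large $p$ and a union bound over $i$ prove the second estimate.

For the first estimate we integrate in time before using independence. Fix $t\le T_1$, so that $R=r$ on $[0,t]$. Let $\xi_j=\int_0^tK_r(z_{ij})\dd s$, and note that $|\xi_j|\le CT_1r^{-2}$. Write $|K_r|=k_1+k_2$, where $k_2$ is the restriction of $|K_r|$ to $\{|x|\le\sqrt r\}$. Then
\[
\|k_1\|_2^2\le Cr^{-1/2},\qquad\|k_2\|_2^2\le Cr^{-1},\qquad\|k_2\|_1\le Cr^{1/2}.
\]
Denote the conditional expectation by $\Ex_i$, and let $J$ be an interval of length at most $t_0$. For $s,s'\in J$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:flow}(d) give, respectively, the two bounds in
\[
\Ex_i\bigl[k_2(z_{ij}(s))\,k_2(z_{ij}(s'))\bigr]\le C\min\bigl\{r^{-1},\,r|s-s'|^{-3}\bigr\}.
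\]
The right-hand side has integral at most $Cr^{-1/3}$ over $J\times J$. Adding the contribution of $k_1$, we find
\[
\Ex_i\left(\int_J|K_r(z_{ij})|\dd s\right)^2\le Cr^{-1/2}.
\]
Covering $[0,t]$ by $CT_1$ such intervals gives $(\Ex_i|\xi_j|^2)^{1/2}\le CT_1r^{-1/4}$. By Lemma~\ref{lem:bern}(a) and \eqref{eq:scales},
\[
\left\|\int_0^t\Phi_i\dd s\right\|_{L^p}\le CT_1\left(\frac{r^{-1/4}}{\sqrt N}+\frac1{Nr^2}\right)=CN^{2\eps}\bigl(r^{1/4}+N^{-\theta}\bigr)u\le CN^{-3\eps}u.
\]
Hence, with overwhelming probability, $|\int_0^t\Phi_i\dd s|\le N^{-\eps}u$ for all $i$ and all $t\in[0,T_1]$ that are multiples of $N^{-2}$. Since $|\Phi_i|\le Cr^{-2}\le CN$, the integral varies by at most $C/N$ between consecutive multiples. As $u\ge N^{-1/2}$, the first estimate follows.
\end{proof}

\subsubsection{Close encounters}

\begin{lemma}\label{lem:enc}
For all sufficiently large $N$, the following statements hold.
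\begin{enumerate}
\item[(a)] If $s_{ij}\le t<\infty$, then $|\dot z_{ij}(t)-\dot z_{ij}(s_{ij})|\le(\Delta+w_{ij})/100$. If moreover $\{i,j\}$ is slow, then $|z_{ij}(t)|\le21\Delta\jb t$ and $|\bV_i^\infty-\bV_j^\infty|\le21\Delta$.
\item[(b)] The estimate \eqref{eq:fast} holds with overwhelming probability.
\item[(c)] Let $M=\lceil2(A+1)/\theta\rceil$. With probability at least $1-CN^{-A}$, every component of the graph of slow pairs has at most $M$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=z_{ij}$, $s=s_{ij}$ and $w=w_{ij}$.

(a) By \eqref{eq:forw}, $|\dot z(t)-\dot z(s)|\le C\jb{T_*}^{-1/2}(10\Delta+w)$, and $T_*\to\infty$ as $N\to\infty$. For a slow pair we deduce that $|\dot z|\le21\Delta$ on $[s,\infty)$, which implies the other two claims.

(b) Suppose that $\{i,j\}$ is fast. By Lemma~\ref{lem:flow}(a), $|z(s)-s\dot z(s)|\le C\log(2+s)$. Therefore
\[
20\Delta s\le sw\le10\Delta\jb s+C\log(2+s).
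\]
Since $s\ge T_*\ge3$ and $\Delta\ge N^{-1/2}$, this forces $s\le N$. By (a), $|\dot z|\le2w$ after time $s$. On the interval $[s,s+\Delta\jb s/w]$, which is contained in $[0,3N]$, we thus have $|z(t)|\le12\Delta\jb t$ and $\jb t\le2\jb s$. Consequently
\[
\xi_j:=\frac{u^2}{w}\mathbf 1_{\{\{i,j\}\text{ fast}\}}\le\frac{2u^2}\Delta\int_0^{3N}\mathbf 1_{\{|z(t)|\le12\Delta\jb t\}}\frac{\mathrm dt}{\jb t}.
\]
By Assumption~\ref{as:decay}, the indicator on the right has conditional expectation at most $C\Delta^3$. Hence
\[
N\,\Ex_i\xi_j\le CNu^2\Delta^2\log N=CN^{2\eps-\theta}u\log N\le N^{-\eps}u.
\]
We also have $\xi_j\le u^2/\Delta=N^{-\eps}u$. Lemma~\ref{lem:bern}(b) shows that $\sum_j\xi_j$ exceeds $N^{-\eps/2}u$ with probability at most $\exp(2-N^{\eps/2})$. A union bound over $i$ proves the claim.

(c) A component with more than $M$ vertices contains a connected set of $M+1$ vertices. By (a), there is then an index $i$ such that $M$ other limiting velocities lie within $21M\Delta$ of $\bV_i^\infty$. By Lemma~\ref{lem:flow}(c) and independence, this has probability at most $N(CM^3N\Delta^3)^M$. Since $N\Delta^3=N^{3\eps-\theta}\le N^{-\theta/2}$, the claim follows.
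\end{proof}

\appendix
\section{Bernstein-type inequalities}

\begin{lemma}\label{lem:bern}
Let $\xi_1,\dots,\xi_n$ be i.i.d.\ random variables in $\R$ or $\R^3$, with $n\le N$ and $|\xi_j|\le b$.
\begin{enumerate}
\item[(a)] For $p\ge2$, we have $\|\sum_j(\xi_j-\Ex\xi_j)\|_{L^p}\le C_p(\sqrt N\|\xi_1\|_{L^2}+b)$, where $C_p$ depends only on $p$.
\item[(b)] If the $\xi_j$ are real and nonnegative, then $\Prob[\sum_j\xi_j\ge2N\Ex\xi_1+bs]\le e^{-s}$ for all $s>0$.
\end{enumerate}
\end{lemma}

Part (a) follows by integrating Bernstein's tail bound \cite[Chapter 2]{BLM} for each component. Part (b) follows from Markov's inequality applied to $\exp(\sum_j\xi_j/b)$, since $e^x\le1+2x$ on $[0,1]$.

\section{Scales used in this work}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|l}
Symbol & Value & Meaning\\\hline
$r$ & $N^{-\delta}$ & Cutoff of the particle system\\
$u$ & $(Nr)^{-1/2}$ & Order of the largest velocity error\\
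$\theta$ & $(1-3\delta)/2$ & Exponent in $Nu^3=u/r=N^{-\theta}$\\
$\eps$ & $\min\{\theta,5\delta-1\}/20$ & Margin in the error estimates\\
$\Delta$ & $N^\eps u$ & Threshold of the continuity argument\\
$R(t)$ & $\max\{r,8\Delta\jb t\}$ & Boundary between near and far field\\
$T_1$ & $N^{2\eps}$ & End of the time averaging in Lemma~\ref{lem:MC}\\
$T_*$ & $r/(8\Delta)-1$ & Time at which the near field appears\\
$T$ & $r/u$ & Time scale of the encounters in Theorem~\ref{thm:lower}\\
$M$ & $\lceil2(A+1)/\theta\rceil$ & Bound on the size of slow clusters
\end{tabular}
\end{center}

\begin{thebibliography}{99}\small
\bibitem{BD} C. Bardos and P. Degond. Global existence for the Vlasov--Poisson equation in 3 space variables with small initial data. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 2 (1985).
\bibitem{BP} N. Boers and P. Pickl. On mean field limits for dynamical systems. \emph{J. Stat. Phys.} 164 (2016).
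\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BH} W. Braun and K. Hepp. The Vlasov dynamics and its fluctuations in the $1/N$ limit of interacting classical particles. \emph{Comm. Math. Phys.} 56 (1977).
\bibitem{CR} E. Caglioti and F. Rousset. Long time estimates in the mean field limit. \emph{Comm. Math. Phys.} 277 (2008).
\bibitem{CK} S.-H. Choi and S. Kwon. Modified scattering for the Vlasov--Poisson system. \emph{Nonlinearity} 29 (2016).
\bibitem{DL} C. Dietze and J. Lee. Uniform in time convergence to Bose--Einstein condensation for a weakly interacting Bose gas with an external potential. In \emph{Quantum Mathematics II}, Springer, 2023.
\bibitem{Dob} R. L. Dobrushin. Vlasov equations. \emph{Funct. Anal. Appl.} 13 (1979).
\bibitem{DJ} M. Duerinckx and P.-E. Jabin. A duality method for mean-field limits with singular interactions: the 2D Vlasov--Poisson equation and fluctuations. arXiv:2608.04104.
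\bibitem{FP} M. Feistl-Held and P. Pickl. On the mean-field limit for the Vlasov--Poisson system. arXiv:2504.01471.
\bibitem{FW} X. Feng and Z. Wang. Modulated Gibbs measure and mean-field limit for 3D Vlasov--Poisson--Fokker--Planck equations. arXiv:2609.08640.
\bibitem{FG} N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} 162 (2015).
\bibitem{GHKV} N. Gerber, F. Hoffmann, D. Kim and U. Vaes. Uniform-in-time propagation of chaos for Consensus-Based Optimization. arXiv preprint, 2025.
\bibitem{GV} N. Gerber and U. Vaes. Uniform-in-time propagation of chaos for the Cucker--Smale model. arXiv preprint, 2025.
\bibitem{Graf} G. M. Graf. Asymptotic completeness for $N$-body short-range quantum systems: a new proof. \emph{Comm. Math. Phys.} 132 (1990).
\bibitem{Grass} P. Grass. \emph{Microscopic derivation of Vlasov equations with singular potentials}. PhD thesis, LMU M\"unchen, 2019.
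\bibitem{HKN} D. Han-Kwan and T. T. Nguyen. Instabilities in the mean field limit. \emph{J. Stat. Phys.} 162 (2016).
\bibitem{HJ} M. Hauray and P.-E. Jabin. Particle approximation of Vlasov equations with singular forces: propagation of chaos. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015).
\bibitem{Horst} E. Horst. Symmetric plasmas and their decay. \emph{Comm. Math. Phys.} 126 (1990).
\bibitem{IPWW} A. D. Ionescu, B. Pausader, X. Wang and K. Widmayer. On the asymptotic behavior of solutions to the Vlasov--Poisson system. \emph{Int. Math. Res. Not.} (2022).
\bibitem{Jabin} P.-E. Jabin. A review of the mean field limits for Vlasov equations. \emph{Kinet. Relat. Models} 7 (2014).
\bibitem{LP} D. Lazarovici and P. Pickl. A mean field limit for the Vlasov--Poisson system. \emph{Arch. Ration. Mech. Anal.} 225 (2017).
\bibitem{NN} P. T. Nam and T. T. Nguyen. Propagation of chaos with singular potentials: a weighted duality approach. arXiv:2611.25687.
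\bibitem{Pank} S. Pankavich. Exact large time behavior of spherically symmetric plasmas. \emph{SIAM J. Math. Anal.} 53 (2021).
\bibitem{Pf} K. Pfaffelmoser. Global classical solutions of the Vlasov--Poisson system in three dimensions for general initial data. \emph{J. Differential Equations} 95 (1992).
\bibitem{Rein} G. Rein. Collisionless kinetic equations from astrophysics: the Vlasov--Poisson system. In \emph{Handbook of Differential Equations: Evolutionary Equations}, vol.~3, Elsevier, 2007.
\bibitem{RS} M. Rosenzweig and S. Serfaty. Global-in-time mean-field convergence for singular Riesz-type diffusive flows. \emph{Ann. Appl. Probab.} 33 (2023).
\bibitem{Ser} S. Serfaty. Mean field limit for Coulomb-type flows. With an appendix by M. Duerinckx and S. Serfaty. \emph{Duke Math. J.} 169 (2020).
\end{thebibliography}

\end{document}
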